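\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\setm}{\setminus}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cf}{\operatorname{cf}}

\title{How large can a strongly anti-Urysohn space be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hausdorff space with more than one non-isolated point is {\em strongly anti-Urysohn} (SAU) if it has no two disjoint infinite closed subsets. Juh\'asz, Shelah, Soukup and Szentmikl\'ossy built a SAU space of cardinality $2^\cont$ in ZFC and asked whether there can be larger ones, the known upper bound being $2^{2^\cont}$. We show that neither $2^\cont$ nor $2^{2^\cont}$ can be improved in ZFC, the former modulo large cardinals.
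\begin{enumerate}
\item It is consistent, with $\cont$, $2^\cont$ and $2^{2^\cont}$ arbitrarily large and far apart, that there is a crowded SAU space of cardinality $2^{2^\cont}$. Such a space also exists in $L$.

\smallskip

\item Relative to a measurable cardinal of Mitchell order $2$, it is consistent with GCH that all SAU spaces have cardinality at most $2^\cont$. At least an inaccessible cardinal is needed for this.

\smallskip

\item In ZFC there is a SAU space of cardinality $2^\cont$ that is both crowded and locally countable.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

A Hausdorff space is called {\em strongly anti-Urysohn}, or SAU, if it has more than one non-isolated point and no two of its infinite closed subsets are disjoint. This notion is due to Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSSz}, who gave consistent examples of size at most $\cont$ and proved that $|X|\le 2^{2^\cont}$ for every SAU space $X$.

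The first ZFC example was found by Juh\'asz, Shelah, Soukup and Szentmikl\'ossy \cite{JShSSz}. Their main theorem gives a scattered, locally countable SAU space of each infinite cardinality $\kappa=\kappa^\omega\le 2^\cont$. Dow and Juh\'asz \cite{DJ} then derived from it a SAU space in which every non-empty open set has size $2^\cont$, and which is therefore crowded, i.e.\ has no isolated points. Both papers ask the following question, described in \cite{DJ} as the only remaining open problem on SAU spaces.

\begin{quote}
Does ZFC prove that $|X|\le 2^\cont$ for every SAU space $X$?
\end{quote}

We show that it does not: the bound $2^{2^\cont}$ can be attained, even by a crowded space. Such spaces can be added by a cardinal preserving forcing (Theorem \ref{tm:force}), and they exist in $L$ (Theorem \ref{tm:L}). They also settle the question from \cite{JShSSz} on the free set number of $G_\delta$-modifications (Corollary \ref{co:F}).

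One would next like to have a SAU space of size $2^{2^\cont}$, or at least one of size greater than $2^\cont$, in ZFC. The first is impossible by Theorem \ref{tm:cohen}, and the second by Theorem \ref{tm:none}, which uses large cardinals. So the cardinality obtained in \cite{JShSSz} is the best that ZFC can give, and the existence of a SAU space of size $>2^\cont$ is independent of ZFC + GCH.

The main theorem of \cite{JShSSz} does admit a ZFC improvement of another kind. Its spaces can be made crowded while remaining locally countable (Theorem \ref{tm:SAU}(a)). In \cite{JShSSz} this combination was obtained only consistently, and only up to size $\cont^+$.

We take from \cite{JShSSz} the idea of defining the topology by a filter assignment and of using Kunen's weak P-points to make it Hausdorff. There each point serves as a common accumulation point for one pair of countable sets, and the supply of ultrafilters runs out at $2^\cont$. Here one ultrafilter on $\omega$ will take care of a large family of countable sets at once.

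\section{Crowded SAU spaces from systems of ideals}

All results of this section are proved in ZFC. We write $A\subset^* B$ if $A\setm B$ is finite. An ideal on $D$ is always assumed to contain the finite subsets of $D$, but it need not be proper.

\begin{definition}\label{df:sys}
A {\em system} on a set $D$ is a family $\langle \I_\gamma,e_\gamma:\gamma\in K\rangle$ with the following properties.
\begin{enumerate}
\item[(S1)] $\I_\gamma$ is an ideal on $D$ consisting of countable sets, and the map $e_\gamma:D\to\omega$ is finite-to-one on every member of $\I_\gamma$.
\item[(S2)] Every countable $\Gamma\subset K$ has a {\em separator}, that is, a family $\langle H_\gamma:\gamma\in\Gamma\rangle$ of pairwise disjoint subsets of $D$ such that $A\subset^* H_\gamma$ whenever $\gamma\in\Gamma$ and $A\in\I_\gamma$.
\end{enumerate}
The system is {\em complete} if every infinite subset of $D$ includes an infinite member of some $\I_\gamma$. It is {\em thin} if $\I_\gamma\cap\mathcal P(S)$ has a countable cofinal subfamily for every $\gamma\in K$ and every countable $S\subset D$.

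We write $S(\kappa,\lambda)$ for the statement that there is a complete system on $\lambda$ with at most $\kappa$ indices.
\end{definition}

Thinness, which is modelled on the defining property of Kurepa families, allows us to add new indices to a system.

\begin{lemma}\label{lm:compl}
Every thin system on $D$ can be extended to a complete thin system on $D$ by adding at most $|D|^\omega$ new indices. Each new ideal has the form $\{A\subset D:A\subset^* B\}$ for some $B\in[D]^\omega$.
\end{lemma}

\begin{proof}
Let $\langle \I_\gamma,e_\gamma:\gamma\in K\rangle$ be the given system. Consider those members of $[D]^\omega$ that have finite intersection with every member of $\bigcup_{\gamma\in K}\I_\gamma$, and let $\mathcal B$ be a maximal almost disjoint family of such sets. We use the members of $\mathcal B$ as new indices. For $B\in\mathcal B$ put $\I_B=\{A\subset D:A\subset^*B\}$ and let $e_B:D\to\omega$ be one-to-one on $B$. Then (S1) and thinness are clear, and completeness follows from the maximality of $\mathcal B$.

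To check (S2), take a countable $\Gamma\subset K$ with a separator $\langle H_\gamma:\gamma\in\Gamma\rangle$, and a finite or infinite list $B_0,B_1,\dots$ of distinct members of $\mathcal B$. Put $S=\bigcup_k B_k$. By thinness there are sets $C_j$, $j<\omega$, each almost disjoint from every $B_k$, such that every member of $\bigcup_{\gamma\in\Gamma}\I_\gamma\cap\mathcal P(S)$ is included in some $C_j$. Let
$$H_{B_k}=B_k\setm\bigcup_{j<k}(B_j\cup C_j)\quad\text{and}\quad H=\bigcup_k H_{B_k}.$$
The sets $H_{B_k}$ are pairwise disjoint and $B_k\subset^*H_{B_k}$. Every $H\cap C_j$ is finite, so $H\cap A$ is finite whenever $A\in\I_\gamma$ and $\gamma\in\Gamma$. Thus the sets $H_\gamma\setm H$ and $H_{B_k}$ together form a separator.
\end{proof}

A {\em weak P-point} is a point of $\omega^*$ that is not an accumulation point of any countable subset of $\omega^*$. Kunen \cite{K} proved that there are $2^\cont$ of them. Hence every infinite $a\subset\omega$ belongs to $2^\cont$ weak P-points, because $a^*$ is a clopen copy of $\omega^*$. As in \cite{JShSSz}, an indexed family of filters is {\em disjointly representable} if one can choose pairwise disjoint sets, one from each filter. A countable set of weak P-points is discrete in $\omega^*$, and so it is disjointly representable.

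Given a system on a set $X$, an index $\gamma$, and $u\in\omega^*$, put
$$\psi(\gamma,u)=\{U\subset X: e_\gamma[A\setm U]\notin u\text{ for all }A\in\I_\gamma\}.$$
This is a possibly improper filter on $X$. It contains $e_\gamma^{-1}[a]$ for all $a\in u$. It also contains every set that almost includes all members of $\I_\gamma$, in particular every cofinite set.

\begin{lemma}\label{lm:psi}
\begin{enumerate}[(i)]
\item If $A\in\I_\gamma$ and $e_\gamma[A]\in u$, then $A\cap U$ is infinite for every $U\in\psi(\gamma,u)$.
\item If $u_0,u_1,\dots$ are distinct weak P-points and $\gamma_0,\gamma_1,\dots$ are arbitrary indices, then the filters $\psi(\gamma_n,u_n)$ are disjointly representable.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $e_\gamma[A\cap U]\in u$. For (ii), take pairwise disjoint sets $a_n\in u_n$ and a separator $\langle H_\gamma:\gamma\in\Gamma\rangle$ for $\Gamma=\{\gamma_0,\gamma_1,\dots\}$. The sets $H_{\gamma_n}\cap e_{\gamma_n}^{-1}[a_n]\in\psi(\gamma_n,u_n)$ are pairwise disjoint.
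\end{proof}

If $\varphi$ assigns a free (proper) filter on $X$ to {\em every} point of $X$, then
$$\tau_\varphi=\{G\subset X: G\in\varphi(x)\text{ for all }x\in G\}$$
is a topology on $X$. It is crowded, as all non-empty open sets are infinite. The next lemma is a variant of \cite[Lemma 2.4]{JShSSz}. It does not require $\varphi(x)$ to live on a countable set, nor on the predecessors of $x$ in a well-ordering.

\begin{lemma}\label{lm:T2}
Assume that any two points of $X$ lie in some $W\in\tau_\varphi$ for which $\langle\varphi(w):w\in W\rangle$ is disjointly representable. Then $\tau_\varphi$ is Hausdorff. If, in addition, $\varphi(x)$ has a countable subfamily with empty intersection, then $\{x\}$ is a $G_\delta$-set.
\end{lemma}

\begin{proof}
Given $x\ne y$, take such a $W$ and pairwise disjoint sets $A_w\in\varphi(w)$ for $w\in W$. We may assume that $A_w\subset W\setm\{x,y\}$. Call $w$ the {\em parent} of the elements of $A_w$. Every point has at most one parent, and $x$ and $y$ have none.

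For $v\in W$ let $G(v)$ be the smallest set that contains $v$ and includes $A_w$ whenever it contains $w$. This set is open. If $G(v)$ and $G(v')$ have a common point, then by following the parents of that point we find that $v\in G(v')$ or $v'\in G(v)$. Hence $G(x)\cap G(y)=\emptyset$.

The sets $G(b)$ for $b\in A_x$ are also pairwise disjoint. Indeed, if $b\in G(b')$ for distinct $b,b'\in A_x$, then the parent $x$ of $b$ is in $G(b')$, which is impossible. So if the sets $B_n\in\varphi(x)$, $n<\omega$, have empty intersection, then the open sets $\{x\}\cup\bigcup\{G(b):b\in A_x\cap B_n\}$ have intersection $\{x\}$.
\end{proof}

We can now carry out the construction on which all our examples rest.

\begin{theorem}\label{tm:SAU}
Let $\kappa$ be an infinite cardinal with $\kappa=\kappa^\omega\le 2^\cont$.
\begin{enumerate}[(a)]
\item There is a crowded, locally countable SAU space of cardinality $\kappa$.
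\item If $\cf(\lambda)>\kappa$ and $S(\kappa,\lambda)$ holds, then for every cardinal $\nu$ with $\kappa\le\nu\le\lambda$ there is a crowded SAU space of cardinality $\nu$ all of whose points are $G_\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove both parts together. The space will be a disjoint union $X=D\cup Y$ with $|Y|=\kappa$. In case (a) we put $D=\emptyset$, and everything said below about $\gamma_*$ and $u_*$ is to be ignored.

In case (b), fix a system witnessing $S(\kappa,\lambda)$. Split $\lambda$ into $\lambda$ infinite pieces, and in each piece choose an infinite member of one of the ideals. Since $\cf(\lambda)>\kappa\ge\cont$, there are an index $\gamma_*$ and an infinite $a_*\subset\omega$ such that $\lambda$ of the chosen sets $S$ satisfy $S\in\I_{\gamma_*}$ and $e_{\gamma_*}[S]=a_*$. Let $D$ be the union of $\nu$ of these sets, and list them without repetition as $\{S_d:d\in D\}$. Restrict the system to $D$; it remains a complete system. Fix a weak P-point $u_*$ with $a_*\in u_*$.

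Applying Lemma \ref{lm:compl} to the system with no indices, we get a complete system on $Y$ with at most $\kappa$ indices. We put the systems on $D$ and $Y$ together, keeping their index sets disjoint, enlarging each ideal by the finite subsets of $X$, and extending each $e_\gamma$ by zero. The result is a complete system $\langle\I_\gamma,e_\gamma:\gamma\in K\rangle$ on $X$ with $|K|\le\kappa$.

A {\em type} is a pair $(\gamma,e_\gamma[A])$, where $A\in\I_\gamma$ is infinite. There are at most $\kappa\cdot\cont=\kappa$ types. So we can assign to each $y\in Y$ a pair of types $(\gamma^0_y,a^0_y)$, $(\gamma^1_y,a^1_y)$ in such a way that every pair occurs. By a recursion of length $\kappa\le2^\cont$ choose weak P-points $u^i_y\ni a^i_y$, for $y\in Y$ and $i<2$, distinct from each other and from $u_*$. Put
\begin{align*}
\varphi(y)&=\psi(\gamma^0_y,u^0_y)\cap\psi(\gamma^1_y,u^1_y)&&\text{for }y\in Y,\\
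\varphi(d)&=\{U\subset X:e_{\gamma_*}[S_d\setm U]\notin u_*\}&&\text{for }d\in D.
\end{align*}
These are free proper filters, by Lemma \ref{lm:psi}(i) and because $a_*\in u_*$. Note that $S_d\in\varphi(d)$ and $\psi(\gamma_*,u_*)\subset\varphi(d)$. We give $X$ the crowded topology $\tau_\varphi$.

For every $y\in Y$ there is a countable $C_y\subset Y$ with $D\cup C_y\in\varphi(y)$, by the last sentence of Lemma \ref{lm:compl}. Hence any two points lie in a set $W=D\cup C$, where $C\subset Y$ is countable and $C_y\subset C$ for all $y\in C$. Such a $W$ is open. In case (a) this shows that $X$ is locally countable.

By Lemma \ref{lm:psi}(ii) there are pairwise disjoint sets $U_*\in\psi(\gamma_*,u_*)$ and $U^i_y\in\psi(\gamma^i_y,u^i_y)$, for $y\in C$ and $i<2$. Then the sets
$$U^0_y\cup U^1_y\in\varphi(y)\quad(y\in C)\qquad\text{and}\qquad S_d\cap U_*\in\varphi(d)\quad(d\in D)$$
are pairwise disjoint as well. So $X$ is Hausdorff by Lemma \ref{lm:T2}. The same lemma shows that all points are $G_\delta$: the filter $\varphi(d)$ contains a countable set, and $\varphi(y)$ contains the sets
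$$\{x\in X:\max(e_{\gamma^0_y}(x),e_{\gamma^1_y}(x))\ge n\}\qquad(n<\omega),$$
whose intersection is empty.

Finally, let $B^0,B^1\subset X$ be infinite. By completeness, each $B^i$ includes an infinite set $A^i\in\I_{\gamma^i}$ for some $\gamma^i$. Choose $y\in Y$ with $(\gamma^i_y,a^i_y)=(\gamma^i,e_{\gamma^i}[A^i])$ for both $i<2$. By Lemma \ref{lm:psi}(i), $y$ is in the closure of both $B^0$ and $B^1$. Thus $X$ is SAU.
\end{proof}

\section{Forcing SAU spaces of cardinality $2^{2^\cont}$}

By Theorem \ref{tm:SAU}, to go beyond $2^\cont$ it is enough to produce a complete system with $2^\cont$ indices on a larger set. We do this using small approximations.

\begin{theorem}\label{tm:force}
Assume that $\kappa=2^\cont$ satisfies $\kappa^{<\kappa}=\kappa$ and $\mu^\omega<\kappa$ for all $\mu<\kappa$; this is the case if $2^\cont=\cont^+$. Let $\lambda=\lambda^\kappa$ be infinite. Then there is a $\kappa$-closed and $\kappa^+$-CC forcing $\PP$ such that in $V^\PP$ we have $2^\cont=\kappa$ and $2^{2^\cont}=\lambda$, and there is a crowded SAU space with $G_\delta$ points of every cardinality in $[2^\cont,2^{2^\cont}]$.
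\end{theorem}

\begin{proof}
A {\em precondition} $p$ consists of
\begin{itemize}
\item a set $D^p\in[\lambda]^{<\kappa}$, its domain, and an ordinal $\eta^p<\kappa$;
\item a thin system $\langle\I^p_\gamma,e^p_\gamma:\gamma<\eta^p\rangle$ on $D^p$;
\item a separator $\langle H^p_{\Gamma,\gamma}:\gamma\in\Gamma\rangle$ for each countable $\Gamma\subset\eta^p$.
\end{itemize}
For $R\subset D^p$ and $\eta\le\eta^p$, let $p\res(R,\eta)$ be the precondition given by $R$, $\eta$, and the objects $\I^p_\gamma\cap\mathcal P(R)$, $e^p_\gamma\res R$, $H^p_{\Gamma,\gamma}\cap R$ with $\gamma<\eta$ and $\Gamma\subset\eta$. We write $p\le q$ if $q$ is such a restriction of $p$. The {\em conditions} of $\PP$ are the preconditions whose system is complete.

By Lemma \ref{lm:compl} and $|D^p|^\omega<\kappa$, every precondition has an extension in $\PP$ with the same domain. We can also enlarge the domain of a precondition to any superset in $[\lambda]^{<\kappa}$: enlarge the ideals by the new finite sets, extend the maps by zero, and keep the separators.

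We shall use the following observation.
\begin{equation}\label{eq:fin}
\text{If $q\in\PP$, $p\le q$ and $A\in\I^p_\gamma$ with $\gamma\ge\eta^q$, then $|A\cap D^q|<\omega$.}
\end{equation}
Otherwise, by the completeness of $q$, some infinite subset of $A$ would lie in $\I^q_{\gamma'}\subset\I^p_{\gamma'}$ for a $\gamma'<\eta^q$. Then $\{\gamma,\gamma'\}$ could have no separator in $p$.

\begin{lemma}\label{lm:closed}
Every decreasing sequence in $\PP$ of length $<\kappa$ has a lower bound in $\PP$ whose domain is the union of the domains of its terms.
\end{lemma}

\begin{proof}[Proof of \ref{lm:closed}]
We may assume that the sequence is $\langle p_\xi:\xi<\varrho\rangle$ with $\varrho$ an infinite regular cardinal. We write $\xi$ for the superscript $p_\xi$. Let $D$, $\eta$, $\I_\gamma$, $e_\gamma$ be the unions of the corresponding objects $D^\xi$, $\eta^\xi$, $\I^\xi_\gamma$, $e^\xi_\gamma$, taken over those $\xi$ for which they are defined. Then (S1) holds, and $\I_\gamma\cap\mathcal P(D^\xi)=\I^\xi_\gamma$ whenever $\gamma<\eta^\xi$. If the countable set $\Gamma$ is included in some $\eta^\xi$, let $H_{\Gamma,\gamma}$ be the union of the sets $H^\xi_{\Gamma,\gamma}$. This gives a separator for $\Gamma$ that restricts to the earlier ones.

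If $\varrho>\omega$, then every countable $\Gamma\subset\eta$ has been dealt with. Also, every countable subset of $D$ is included in some $D^\xi$, so the system is thin.

Let $\varrho=\omega$. For countable $S\subset D$, the family $\I_\gamma\cap\mathcal P(S)$ is the union of the countably many families $\I^n_\gamma\cap\mathcal P(S)$, so we again have thinness. It remains to find a separator for a countable $\Gamma\subset\eta$ included in no $\eta^n$. Put $L_n=D^n\setm\bigcup_{m<n}D^m$ and, for $\gamma\in\Gamma$,
$$H_{\Gamma,\gamma}=\bigcup\{L_n\cap H^n_{\Gamma\cap\eta^n,\gamma}:n<\omega\text{ and }\gamma<\eta^n\}.$$
These sets are pairwise disjoint because their traces on each $L_n$ are. Take $A\in\I_\gamma$, say $A\in\I^m_\gamma$, and let $n\le m$. If $\gamma\ge\eta^n$, then $A\cap L_n$ is finite by \eqref{eq:fin}. If $\gamma<\eta^n$, then $A\cap L_n\in\I^n_\gamma$, and so $A\cap L_n\subset^*H_{\Gamma,\gamma}$. Since $A\subset L_0\cup\dots\cup L_m$, we get $A\subset^*H_{\Gamma,\gamma}$.

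In both cases we have a precondition below all the $p_\xi$, and we extend it to a condition with the same domain.
\end{proof}

\begin{lemma}\label{lm:amalg}
Let $p,q\in\PP$ and $R=D^p\cap D^q$. If $\eta^p=\eta^q=\eta$ and $p\res(R,\eta)=q\res(R,\eta)$, then $p$ and $q$ have a common extension in $\PP$ with domain $D^p\cup D^q$.
\end{lemma}

\begin{proof}[Proof of \ref{lm:amalg}]
Define $r$ with this domain by $\eta^r=\eta$, $e^r_\gamma=e^p_\gamma\cup e^q_\gamma$,
$$\I^r_\gamma=\{A\cup B:A\in\I^p_\gamma,\ B\in\I^q_\gamma\},\qquad H^r_{\Gamma,\gamma}=H^p_{\Gamma,\gamma}\cup H^q_{\Gamma,\gamma}.$$
Since $p$ and $q$ agree on $R$, these objects restrict to those of $p$ on $D^p$ and to those of $q$ on $D^q$. In particular, for a fixed $\Gamma$ the sets $H^r_{\Gamma,\gamma}$ are pairwise disjoint, and so they form a separator. Property (S1) and thinness are clearly inherited. Every infinite subset of $D^r$ has infinite intersection with $D^p$ or with $D^q$, so $r$ is complete.
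\end{proof}

Suppose that $\kappa^+$ conditions are given. As $\kappa^{<\kappa}=\kappa$, we may assume that they have the same $\eta$ and that their domains form a $\Delta$-system with root $R$. Put $\mu=(|R|+|\eta|+\omega)^\omega<\kappa$. There are at most $2^\mu\le\kappa$ possibilities for $p\res(R,\eta)$, so two of the conditions are compatible by Lemma \ref{lm:amalg}. Thus $\PP$ is $\kappa^+$-CC. By Lemma \ref{lm:closed} it is $\kappa$-closed. Hence it preserves cardinals, cofinalities, and the values of $\cont$ and $2^\cont$.

\begin{lemma}\label{lm:union}
Let $G\subset\PP$ be downward directed and put $K=\bigcup_{p\in G}\eta^p$. Assume that every countable subset of $\lambda$ is included in $D^p$ for some $p\in G$, and every countable subset of $K$ is included in $\eta^p$ for some $p\in G$. Then $S(\kappa,\lambda)$ holds.
\end{lemma}

\begin{proof}[Proof of \ref{lm:union}]
Let $\I_\gamma$, $e_\gamma$ and $H_{\Gamma,\gamma}$ be the unions of the corresponding objects over $p\in G$. By directedness and the second assumption, these form a system on $\lambda$, indexed by $K\subset\kappa$, together with its separators. It is complete by the first assumption and the completeness of each condition.
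\end{proof}

Now let $G$ be $\PP$-generic. Since $\PP$ is $\sigma$-closed, it adds no countable sets of ordinals, and every countable subset of $G$ has a lower bound in $G$. The conditions whose domain includes a given countable set are dense. So Lemma \ref{lm:union} applies in $V[G]$. As $\cf(\lambda)>\kappa$, Theorem \ref{tm:SAU}(b) gives the required spaces of all cardinalities in $[\kappa,\lambda]$.

In particular, $\lambda\le2^{2^\cont}$ holds in $V[G]$ by the upper bound of \cite{JSSz}. On the other hand $|\PP|\le\lambda$, so counting nice names gives $2^\kappa\le(\lambda^\kappa)^V=\lambda$. This finishes the proof of Theorem \ref{tm:force}.
\end{proof}

The assumptions allow $\cont$ and $2^\cont$ to be large and far apart. Indeed, start from GCH and regular cardinals $\omega_1\le\theta\le\rho$. They hold after the Easton product that makes $2^\omega=\theta$ and $2^\theta=\rho^+$.

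Recall that $F(X)$ is the supremum of the sizes of free sequences in $X$, and $X_\delta$ is the $G_\delta$-modification of $X$. By \cite{JSSz1}, if $X$ is Hausdorff and $F(X)=\omega$, then $F(X_\delta)\le2^{2^\cont}$. It is asked in \cite{JShSSz} whether this bound can be lowered to $2^\cont$. It cannot.

\begin{corollary}\label{co:F}
It is consistent that some Hausdorff space $X$ satisfies $F(X)=\omega$ and $F(X_\delta)=2^{2^\cont}$.
\end{corollary}

\begin{proof}
Take the space of size $2^{2^\cont}$ from Theorem \ref{tm:force}. Being SAU, it has no free sequence of length $\omega+\omega$. Its points are $G_\delta$, so $X_\delta$ is discrete.
\end{proof}

For $\lambda=\kappa^+$ the generic filter can be replaced by a morass. Besides giving examples in $L$, this shows that Theorem \ref{tm:none} below needs large cardinals.

\begin{theorem}\label{tm:L}
Assume that $\cont=\omega_1$, $2^{\omega_1}=\omega_2$, and neither $\omega_2$ nor $\omega_3$ is inaccessible in $L$. Then there is a crowded SAU space of cardinality $\omega_3$. In particular, $V=L$ implies that there is one of cardinality $2^{2^\cont}$.
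\end{theorem}

\begin{proof}
Put $\kappa=\omega_2$ and $\lambda=\omega_3$. Since both are successor cardinals in $L$, there is a simplified $(\kappa,1)$-morass with linear limits in the sense of Velleman \cite{V2}; see \cite{Do} for $V=L$ and \cite{SVM} for the general case. We recall the properties that we need. There are ordinals $\theta_\alpha<\kappa$ for $\alpha<\kappa$, with $\theta_\kappa=\lambda$, and non-empty sets $\mathcal F_{\alpha\beta}$ of increasing maps $\theta_\alpha\to\theta_\beta$ for $\alpha<\beta\le\kappa$. For $f\in\mathcal F_{\alpha\gamma}$ and $f'\in\mathcal F_{\beta\gamma}$ with $\alpha<\beta$, write $f\prec f'$ if $f=f'\circ g$ for some $g\in\mathcal F_{\alpha\beta}$. Then:
\begin{enumerate}[(1)]
\item $\mathcal F_{\alpha\gamma}=\{f\circ g:f\in\mathcal F_{\beta\gamma},\ g\in\mathcal F_{\alpha\beta}\}$ for $\alpha<\beta<\gamma\le\kappa$;
\item $\mathcal F_{\alpha,\alpha+1}$ consists of the identity and a map $h_\alpha$ which, for some $\sigma<\theta_\alpha$, is the identity on $\sigma$ and has $h_\alpha(\sigma)\ge\theta_\alpha$;
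\item for limit $\beta<\kappa$, the set $\bigcup_{\alpha<\beta}\mathcal F_{\alpha\beta}$ has a $\prec$-increasing cofinal sequence;
\item $\bigcup_{\alpha<\kappa}\mathcal F_{\alpha\kappa}$ is $\prec$-directed and the ranges of its members cover $\lambda$;
\item if the ranges of $f,f'\in\mathcal F_{\alpha\kappa}$ both contain $\xi$, then they agree below $\xi$ (\cite[Lemma 3.2]{V1}).
\end{enumerate}
Every countable $S\subset\lambda$ is included in the range of some $f\in\mathcal F_{\alpha\kappa}$. To see this, take $\xi>\sup S$. By (1) and (4) there is $\alpha<\kappa$ such that each pair $\{\zeta,\xi\}$ with $\zeta\in S$ lies in the range of a member of $\mathcal F_{\alpha\kappa}$. Now apply (5).

Let $\PP$ be defined as above; Lemmas \ref{lm:closed}--\ref{lm:union} did not use $\lambda^\kappa=\lambda$. A one-to-one map $f:D^p\to\lambda$ carries a condition $p$ to a condition $f(p)$ with domain $f[D^p]$ and the same indices. We construct $p_\alpha\in\PP$ with domain $\theta_\alpha$, for $\alpha<\kappa$, so that $p_\beta\le f(p_\alpha)$ whenever $f\in\mathcal F_{\alpha\beta}$.

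Choose $p_0$ arbitrarily. By (2), Lemma \ref{lm:amalg} gives a common extension of $p_\alpha$ and $h_\alpha(p_\alpha)$, which we take as $p_{\alpha+1}$. For limit $\beta$, let the maps $f_i\in\mathcal F_{\alpha_i\beta}$ form a sequence as in (3). The conditions $f_i(p_{\alpha_i})$ are decreasing, and we let $p_\beta$ be their lower bound from Lemma \ref{lm:closed}. In both cases we enlarge the domain to the prescribed ordinal if necessary.

The set $\{f(p_\alpha):\alpha<\kappa,\ f\in\mathcal F_{\alpha\kappa}\}$ is directed by (4), and its domains cover every countable subset of $\lambda$. The ordinals $\eta^{p_\alpha}$ form a non-decreasing $\kappa$-sequence. So Lemma \ref{lm:union} gives $S(\omega_2,\omega_3)$, and Theorem \ref{tm:SAU}(b) applies.
\end{proof}

\section{Models without large SAU spaces}

We first extract from a large SAU space a combinatorial object that can be ruled out by forcing.

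\begin{definition}
A {\em $(\kappa,\lambda)$-matrix} is a family $\langle M_{xz}:x,z<\kappa\rangle$ of subsets of $\lambda$ with the following properties.
\begin{enumerate}
\item[(M1)] For every $x<\kappa$ and every countable $\mathcal J\subset[\lambda]^\omega$ there is $z<\kappa$ such that $M_{xz}$ meets every member of $\mathcal J$.
\item[(M2)] For every $A\in[\lambda]^\omega$ there is $x<\kappa$ such that $A\setm M_{xz}$ is infinite for all $z<\kappa$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:matrix}
If $\lambda$ is infinite and there is a SAU space of cardinality at least $\lambda$, then there is a $(2^\cont,\lambda)$-matrix.
\end{lemma}

\begin{proof}
Let $X$ be SAU with $\lambda\subset X$. By \cite[Theorem 3.1]{JSSz}, every infinite subset of $X$ has infinitely many accumulation points, and every countable intersection of infinite closed sets is infinite.

Let $C$ be the closure of a countably infinite set. Then $|C|\le2^\cont$, so it suffices to find a matrix indexed by $C$, since rows and columns may be repeated. For distinct $x,z\in C$ choose an open $O_{xz}\ni z$ with $x\notin\overline{O_{xz}}$. Put $M_{xz}=O_{xz}\cap\lambda$ and $M_{xx}=\emptyset$. Then (M1) is witnessed by any $z\ne x$ in $C\cap\bigcap\{\overline J:J\in\mathcal J\}$, and (M2) by any accumulation point $x$ of $A$ that lies in $C$.
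\end{proof}

Our first application is an isomorphism of names argument. Together with Theorem \ref{tm:force}, it shows without large cardinals that ZFC does not decide the existence of a SAU space of size $2^{2^\cont}$.

\begin{theorem}\label{tm:cohen}
Assume GCH and let $\nu\ge\omega_4$. After adding $\nu$ Cohen subsets of $\omega_2$ we have $2^\cont=\omega_2$ and $2^{2^\cont}\ge\nu$, but every SAU space has cardinality at most $\omega_3$.
\end{theorem}

\begin{proof}
The forcing $Fn(\nu,2,\omega_2)$ is $\omega_2$-closed, $\omega_3$-CC and weakly homogeneous, and the cardinal arithmetic is standard. If the last assertion fails, then by Lemma \ref{lm:matrix} some $\dot M$ is forced by the trivial condition to be an $(\omega_2,\omega_4)$-matrix. For $\alpha<\omega_4$ let $\dot c_\alpha$ be a nice name for $\{(x,z):\alpha\in\dot M_{xz}\}$. It uses only coordinates from a set $S_\alpha\in[\nu]^{\le\omega_2}$.

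By GCH, $\omega_4$ of the sets $S_\alpha$ form a $\Delta$-system with some root $R$. Over a fixed set of at most $\omega_2$ coordinates there are at most $\omega_3$ nice names for subsets of $\omega_2\times\omega_2$. So there are distinct ordinals $\alpha(n,k)$, $n,k<\omega$, in the $\Delta$-system and bijections $\pi_{nk}:S_{\alpha(n,0)}\to S_{\alpha(n,k)}$ that fix $R$ pointwise and carry $\dot c_{\alpha(n,0)}$ to $\dot c_{\alpha(n,k)}$.

By (M2) there are $x$ and a condition $q$ forcing that no $\dot M_{xz}$ includes $\{\alpha(n,0):n<\omega\}$. Then
$$q^*=\bigcup_{n,k<\omega}\pi_{nk}(q\res S_{\alpha(n,0)})$$
is a condition. By (M1) and $\sigma$-closedness there are $r\le q^*$, $z<\omega_2$ and numbers $k_n$ such that $r\Vdash\alpha(n,k_n)\in\dot M_{xz}$ for all $n$. Hence
$$r_n=\pi_{nk_n}^{-1}(r\res S_{\alpha(n,k_n)})$$
forces $\alpha(n,0)\in\dot M_{xz}$. Moreover, $r_n\supset q\res S_{\alpha(n,0)}$ and $r_n\res R=r\res R$. So $q\cup\bigcup_n r_n$ is a condition, contradicting the choice of $q$.
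\end{proof}

To rule out size $\omega_3$ as well, we collapse a large cardinal $\lambda$ to $\omega_3$. The names are then no longer isomorphic. We get the copies of $q$ from the subsequences of a Prikry sequence instead, and this needs a preparation. We identify a Prikry sequence with its range.

\begin{lemma}\label{lm:prep}
Assume GCH, and let $\lambda$ be an inaccessible cardinal in which the measurable cardinals are stationary. There is an extension $W$, by a forcing of size $\lambda$, in which $\cont=\omega_1$, $2^{\omega_1}=\omega_2$, $\lambda$ is inaccessible, and the following holds. For every function $E:\lambda\to H(\lambda)$ there are a cardinal $\delta\in(\omega_2,\lambda)$, an inner model $N$ of ZFC, a normal measure $\mathcal U$ on $\delta$ in $N$, and a Prikry sequence $P\in W$ for $\mathcal U$ over $N$, such that
\begin{enumerate}[(i)]
\item $E[\delta]\subset H(\delta)\subset N$ and $E\res\delta\in N$;
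\item every subset of $\delta$ in $W$ belongs to $N[P]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\langle\RR_\alpha:\alpha\le\lambda\rangle$ be Gitik's Easton support iteration of Prikry-type forcings that uses Prikry forcing at each $\delta<\lambda$ measurable in $V$ and is trivial at the other stages. Let $G$ be generic for $\RR_\lambda$ and put $W=V[G]$. We use the following standard facts; see \cite[Section 6.3]{G} and \cite[Section 2]{GK}.
\begin{itemize}
\item Each measurable $\delta<\lambda$ remains measurable in $V[G_\delta]$, so the definition makes sense. (A normal measure on $\delta$ that concentrates on non-measurables extends to a normal measure there.)
\item As $\lambda$ is Mahlo, $\RR_\lambda$ is a direct limit, has size $\lambda$, and is $\lambda$-CC.
\item Each tail of the iteration has the Prikry property, and its direct extension order is closed under sequences shorter than its first non-trivial stage. So it adds no bounded subsets of that stage.
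\end{itemize}
It follows that no subset of $\omega_2$ is added, and that every subset of $\delta<\lambda$ in $W$ lies in $V[G_{\delta+1}]$. So $\lambda$ remains a strong limit, and it remains regular by the chain condition.

Given $E\in W$, choose $A\subset\lambda\times\lambda$ such that each section $A_\alpha$ is a bounded subset of $\lambda$ that codes $E(\alpha)$ in the usual absolute way, via the transitive collapse. Fix a name $\dot A$ for $A$ whose sections are forced to be bounded. By the $\lambda$-CC, there is in $V$ a club of $\delta<\lambda$ with the following two properties for all $\alpha,\xi<\delta$: the section $\dot A_\alpha$ is forced to be a bounded subset of $\delta$, and $(\alpha,\xi)\in\dot A$ is decided by a maximal antichain included in $\RR_\delta$.

Take a measurable $\delta$ in this club. Let $N=V[G_\delta]$, and let $\mathcal U$ and $P$ be the measure used and the sequence added at stage $\delta$. Then $A\cap(\delta\times\delta)\in N$, and all subsets of $\delta$ in $W$ lie in $V[G_{\delta+1}]=N[P]$. Since Prikry forcing adds no bounded subsets of $\delta$, both (i) and (ii) follow.
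\end{proof}

\begin{theorem}\label{tm:none}
Assume GCH, and let $\lambda$ be an inaccessible cardinal in which the measurable cardinals are stationary. Then in some generic extension GCH holds and every SAU space has cardinality at most $2^\cont$.
\end{theorem}

The assumption holds, for instance, in Mitchell's inner model for a measurable cardinal of order $2$.

\begin{proof}
We work in the model $W$ of Lemma \ref{lm:prep} and force with the L\'evy collapse $\CC=Col(\omega_2,{<}\lambda)$. Its conditions are the partial functions $p$ on $\lambda\times\omega_2$ of size at most $\omega_1$ with $p(\xi,i)<\xi$. We write $p\res\beta$ for $p\res(\beta\times\omega_2)$ and put $\CC_\beta=\{p\res\beta:p\in\CC\}$. The forcing $\CC$ is $\omega_2$-closed, $\lambda$-CC and weakly homogeneous. In $W^\CC$ we have $\cont=\omega_1$, $2^\cont=\omega_2$ and $2^{\omega_2}=\lambda=\omega_3$. GCH holds from $\lambda$ on as well, because the whole forcing over $V$ has size $\lambda$.

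By Lemma \ref{lm:matrix} it suffices to refute the assumption that the trivial condition forces some $\dot M$ to be an $(\omega_2,\lambda)$-matrix. For $\alpha<\lambda$ and $x,z<\omega_2$, let $E_{xz}(\alpha)$ be maximal among the antichains of conditions that force $\alpha\in\dot M_{xz}$. Then
$$E(\alpha)=\langle E_{xz}(\alpha):x,z<\omega_2\rangle\in H(\lambda).$$
Take $\delta$, $N$, $\mathcal U$ and $P$ for this $E$ from Lemma \ref{lm:prep}. Note that $E_{xz}(\alpha)\subset\CC_\delta$ for $\alpha<\delta$, and that $N$ computes $\CC_\beta$ correctly for all $\beta<\delta$.

By (M2) we can fix $q_0\in\CC$ and $x<\omega_2$ such that
\begin{equation}\label{eq:q0}
q_0\Vdash\text{``$P\setm\dot M_{xz}$ is infinite for all $z<\omega_2$''.}
\end{equation}
For $B\subset\delta$ of order type $\omega$ and $q\in\CC_\delta$, let $\Phi(B,q)$ be the following statement.
\begin{quote}
There are no $z<\omega_2$, cofinite $B'\subset B$, and $p_\beta\in E_{xz}(\beta)$ for $\beta\in B'$, such that $q\cup\bigcup_{\beta\in B'}p_\beta$ is a function.
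\end{quote}
It says that for every $z$ and $B'$ the tree of finite initial attempts at such a choice is well-founded. So $\Phi(B,q)$ is absolute between $W$ and any inner model of ZFC that contains $B$, $q$ and $E\res\delta$.

Now $\Phi(P,q_0\res\delta)$ holds. Otherwise $q_0\cup\bigcup_{\beta\in B'}p_\beta$ would be a condition forcing a cofinite subset $B'$ of $P$ into some $\dot M_{xz}$, contrary to \eqref{eq:q0}. By (ii) we have $q_0\res\delta\in N[P]$. Let $\dot q\in N$ be a Prikry name for it, and let $\dot P$ be the canonical name for the Prikry sequence. Then some condition in the generic filter determined by $P$ forces over $N$ that
\begin{equation}\label{eq:Phi}
\dot q\in Col(\omega_2,{<}\delta)\quad\text{and}\quad\Phi(\dot P,\dot q).
\end{equation}

\begin{lemma}\label{lm:cont}
In $N$, every Prikry condition $(s,Y_0)$ forcing \eqref{eq:Phi} has an extension $(s,Y)$ such that, for some function $f$,
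$$(s,Y)\Vdash\text{``$\dot q\res\beta=f\big((\dot P\setm s)\cap\beta\big)$ for all $\beta\in\dot P\setm s$''.}$$
\end{lemma}

\begin{proof}[Proof of \ref{lm:cont}]
Work in $N$. We may assume that $Y_0$ consists of inaccessible cardinals above $s$. Let $\beta\in Y_0$ and let $t\subset Y_0\cap\beta$ be finite. No bounded subset of $\delta$ is added, so $\dot q\res\beta$ is forced to lie in the ground model set $\CC_\beta$, which has size $<\delta$. By the Prikry property and the $\delta$-completeness of $\mathcal U$, there are $Y_{t,\beta}\in\mathcal U$ and $g(t,\beta)\in\CC_\beta$ with
$$(s\cup t\cup\{\beta\},Y_{t,\beta})\Vdash\dot q\res\beta=g(t,\beta).$$
Since $\beta$ is inaccessible, $g(t,\beta)\in\CC_\xi$ for some $\xi<\beta$. By normality and $\delta$-completeness, for each $t$ the map $\beta\mapsto g(t,\beta)$ therefore has a constant value $f(t)$ on some $Y_t\in\mathcal U$.

Let $Y$ be the set of those $\gamma\in Y_0$ that belong to $Y_t$ for all finite $t\subset Y_0\cap\gamma$, and to $Y_{t,\beta}$ for all pairs $t,\beta$ as above with $\beta<\gamma$. Then $Y\in\mathcal U$ by normality. Consider a generic filter containing $(s,Y)$, with sequence $P'$. Let $\beta\in P'\setm s$ and $t=(P'\setm s)\cap\beta$. The filter contains $(s\cup t\cup\{\beta\},Y_{t,\beta})$, and $\beta\in Y_t$. So it interprets $\dot q\res\beta$ as $f(t)$.
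\end{proof}

By density we can fix such a condition $(s,Y)$ in the filter determined by $P$, together with its function $f$. Put $Z=P\setm s\subset Y$.

By Mathias' criterion \cite{M}, a subset of $\delta$ of order type $\omega$ is Prikry generic over $N$ iff it is almost included in every member of $\mathcal U$. So for {\em every} infinite $B\subset Z$ in $W$, the set $s\cup B$ is Prikry generic over $N$, and its filter contains $(s,Y)$. Let $q_B$ be the value of $\dot q$ under this filter. By the absoluteness of $\Phi$, we have in $W$ that
\begin{equation}\label{eq:qB}
\Phi(s\cup B,q_B)\quad\text{and}\quad q_B\res\beta=f(B\cap\beta)\text{ for all }\beta\in B.
\end{equation}

Choose pairwise disjoint infinite sets $J_t\subset Z$, for $t\in[Z]^{<\omega}$, such that $J_t$ lies above $t$. Let $T$ be the smallest family that contains $\emptyset$ and contains $t\cup\{\beta\}$ whenever $t\in T$ and $\beta\in J_t$. Distinct non-empty members of $T$ have distinct maxima, because the sets $J_t$ are disjoint.

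We claim that $q^*=\bigcup_{t\in T}f(t)$ is a condition in $\CC$. Let $t\in T$ and $\beta\in J_t$, and let $\beta'$ be the next element of $Z$ after $\beta$. Apply \eqref{eq:qB} to a set $B$ that has $t\cup\{\beta,\beta'\}$ as an initial segment. This gives
$$f(t)=q_B\res\beta\quad\text{and}\quad f(t\cup\{\beta\})=q_B\res\beta'.$$
So $f(t\cup\{\beta\})$ extends $f(t)$ by a piece with domain in $[\beta,\beta')\times\omega_2$. Also, $f(\emptyset)=q_Z\res\min Z$. Each interval $[\beta,\beta')$ is used by at most one member of $T$. Thus $q^*$ is the union of countably many conditions with pairwise disjoint domains, which proves the claim.

By (M1) and the $\sigma$-closedness of $\CC$, there are in $W$ a condition $r\le q^*$, an ordinal $z<\omega_2$, and points $\beta_t\in J_t$ such that $r\Vdash\beta_t\in\dot M_{xz}$ for all $t\in T$. By the maximality of the antichains $E_{xz}(\beta_t)$, after extending $r$ countably many times we may assume that for each $t\in T$ it includes some $p_t\in E_{xz}(\beta_t)$.

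Put $t_0=\emptyset$, $t_{n+1}=t_n\cup\{\beta_{t_n}\}$ and $B=\bigcup_n t_n$. Then $B$ is an infinite subset of $Z$, hence cofinal in $\delta$. So by \eqref{eq:qB},
$$q_B=\bigcup_{n<\omega} f(t_n)\subset q^*\subset r.$$
Consequently $q_B\cup\bigcup_n p_{t_n}\subset r$ is a function. As $B=\{\beta_{t_n}:n<\omega\}$ is cofinite in $s\cup B$, this contradicts $\Phi(s\cup B,q_B)$, and Theorem \ref{tm:none} is proved.
\end{proof}

By Theorems \ref{tm:L} and \ref{tm:none}, the consistency strength of ``GCH holds and every SAU space has cardinality at most $2^\cont$'' lies between one inaccessible cardinal and the assumption of Theorem \ref{tm:none}. We have not determined it exactly.

\end{document}
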